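# First-order mean field games with a physical vacuum boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free boundary of a compactly supported population in a first-order mean field game with power coupling. To our knowledge, its regularity has been established only in one space dimension. We prove in every dimension that the free boundary, the pressure and the value function are $C^\infty$ up to the edge of the support when the horizon is short, for smooth initial supports of any shape. At every horizon, the data with this property form an open set, which in the model case contains all ellipsoidal data. Near stationary states the result is uniform in the horizon, and the free boundary has an exponential turnpike property. An example shows that regularity can fail for long horizons. The proof adapts the Lagrangian Nash–Moser scheme of Zhong for relativistic viscous gases to a two-point problem in time.

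## 1. Introduction

Mean field games [12] describe the equilibria of a continuum of agents who pay for moving and for being in a crowd. Without noise, the density $m$ and the value function $u$ solve
$$
-u_t+H(x,\nabla u)=m^\kappa,\qquad m_t-\operatorname{div}\big(mH_\xi(x,\nabla u)\big)=0,\qquad m(0)=m_0 \tag{1.1}
$$
on $[0,T]\times\mathbb R^n$. Here $\kappa>0$, and we set $\alpha=1/\kappa$. We consider two terminal conditions:
$$
\text{(G)}\quad u(T)=g+c\,m(T)^\kappa,\quad c\ge0,\qquad\qquad \text{(P)}\quad m(T)=m_T .
$$
The first is the game problem. The second is the planning problem, or optimal transport with congestion, for which $\int m_T=\int m_0$. We assume that $H$ and $g$ are smooth, that their derivatives of order at least two are bounded, and that $H_{\xi\xi}$ is uniformly positive.

If $m_0$ has compact support, the edge of the population is a free boundary. Cardaliaguet, Munoz and Porretta [3] proved that it is $C^{1,1}$ when $n=1$, under a non-degeneracy assumption. This paper addresses $n\ge2$.

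### 1.1. Physical vacuum condition and Eulerian formulation

For $H=|\xi|^2/2$, optimal trajectories satisfy $X_{tt}=\nabla p$ with $p=m^\kappa$. This is Euler's equation for a polytropic gas with the sign of the pressure reversed. The boundary has finite nonzero acceleration when $p$ vanishes linearly, which is the *physical vacuum condition*.

A *defining function* is a function $w\in C^\infty(\mathbb R^n)$ such that $\Omega=\{w>0\}$ is nonempty, bounded and connected, and $\nabla w\ne0$ on $\{w=0\}$. Our data are $m_0=w_+^\alpha$ and $m_T=(w_T)_+^\alpha$, where $w$ and $w_T$ are defining functions.

**Definition 1.1.** A *regular solution* is a function $u\in C^\infty([0,T]\times\mathbb R^n)$, with $\nabla^2u$ and $(1+|x|)^{-2}u_t$ bounded, such that:

1. $p:=-u_t+H(x,\nabla u)$ is, for each $t$, a defining function of a domain $\Omega_t$;
2. $m:=p_+^\alpha$ solves the continuity equation in (1.1), with $m(0)=m_0$;
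3. $u(T)=g+c\,p(T)$ in case (G), and $m(T)=m_T$ in case (P).

The free boundary $\{p=0\}$ of a regular solution is a $C^\infty$ hypersurface, up to $t=0$ and $t=T$. Proposition 6.2 shows that $m$ is the unique variational solution and that $u$ equals the value function on the support of $m$.

### 1.2. Lagrangian formulation and main result

Let $X(t,y)$, $y\in\overline\Omega$, be the flow of optimal trajectories, and let $\varphi=u\circ X$. Put
$$
J=\det\nabla X,\qquad P=wJ^{-\kappa},\qquad \xi=(\nabla X)^{-T}\nabla\varphi,\qquad v=-H_\xi(X,\xi).
$$
On the support of $m$, system (1.1) becomes
$$
X_t=v,\qquad \varphi_t=\xi\cdot v+H(X,\xi)-P,\qquad X(0)=\mathrm{id}. \tag{1.2}
$$
At $t=T$ we have $\varphi=g(X)+cP$ in case (G), and $P=w_T(X)$ in case (P).

**Theorem 1.2 (Main result, informal).** *Let $n\ge1$ and $\kappa>0$.*

- (a) *The game problem has a regular solution for all data, provided $T$ is small.*
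- (b) *For $H=|\xi|^2/2$ and small $T$, so does the planning problem, if the Brenier map from $m_0$ to $m_T$ is smooth and non-degenerate.*
- (c) *For every $T$, the set of data having a regular solution is open.*
- (d) *Data near a stationary state have a regular solution for all $T\ge1$, and its free boundary is exponentially close to the stationary one at intermediate times.*

The precise statement is Theorem 6.1. Proposition 6.3 shows that (c) applies near any pair of ellipsoidal profiles, at any horizon. Proposition 6.4 shows that (a) is false for large $T$ in general. We do not decide whether a convexity assumption on the data gives regularity at every horizon.

### 1.3. Difficulty and strategy

The initial value problem for (1.2) is ill-posed, so one cannot advance in time. The natural unknowns for the linearized problem are Eulerian variations, and recovering the variation of $(X,\varphi)$ from them loses derivatives. The Eulerian domain also changes with each approximation.

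We take our strategy from Zhong [19]. We run a Nash–Moser iteration on the fixed domain, and compute the pressure from the flow instead of iterating on it. Every iterate then satisfies the physical vacuum condition, even after smoothing. The linearization is inverted in Eulerian variations.

In our problem, the linearization reduces to one degenerate elliptic equation in space-time, which is coercive for every $T$. We prove that its solutions are smooth up to the corners $\{0,T\}\times\partial\Omega$. Rescaling this local result gives the tame estimate, with no need to track commutators.

### 1.4. Related work

*First-order mean field games.* For variational weak solutions, see [2, 16]. Lions observed that $u$ solves an elliptic equation in space-time where $m>0$. This gives classical solutions for positive densities when the coupling is singular at $m=0$ [15, 17], and for power couplings when $n=1$ [14]. The closest work to ours is [3], whose analysis rests on a scalar equation for the one-dimensional flow. We know of no earlier free boundary regularity theorem for $n\ge2$ beyond explicit solutions.

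*Degenerate free boundaries.* The physical vacuum problem for gases was solved in [4, 9, 10]. Our length scale $\ell_\theta$ is that of the regularization kernels of Ifrim and Tataru [9], which are also used in [19]. Parts (a) and (d) parallel the results of Daskalopoulos and Hamilton [5] and Koch [11] for the porous medium equation. In that theory too, a normal derivative raises the exponent of the weight. Our ellipsoidal solutions are analogues of the affine gas motions in [18].

*Nash–Moser iteration.* See [8] for the general method, and [13] for its use at a vacuum boundary in spherical symmetry. Passing to Eulerian variations is a form of Alinhac's good unknown [1].

### 1.5. Outline of the paper

Section 2 introduces the function spaces, and Section 3 sets up the iteration. Section 4 inverts the linearization. Section 5 proves the tame estimate and the convergence of the scheme. Section 6 proves the main theorem and gives the two examples. Appendix A constructs the smoothing operators.

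**Notation.** Exponents $C$ and $C_k$ depend only on $n,\kappa,k$. The constants in $\lesssim$ may depend on the data and on the order of differentiation. They never depend on the parameters $\theta$, $M$, $T$ below. Except in Section 6.2, $T$ ranges over a fixed bounded set.

## 2. Function spaces

The energy space $E$ consists of all $\psi\in H^1_{\rm loc}((0,T)\times\Omega)$ with
$$
\|\psi\|_E^2=\iint w^{\alpha-1}\big(\psi^2+\psi_t^2+w|\nabla\psi|^2\big)<\infty .
$$
We use Hardy's inequality
$$
\int_0^1s^af^2\,ds\lesssim\int_0^1s^{a+2}(f^2+f'^2)\,ds,\qquad a>-1. \tag{2.1}
$$
Together with Poincaré's inequality on an interior subdomain, it gives
$$
\inf_{\beta\in\mathbb R}\int_\Omega w^{\alpha-1}|f-\beta|^2\lesssim\int_\Omega w^\alpha|\nabla f|^2 . \tag{2.2}
$$

For $\theta\ge\max(1,4/T)$, put $\ell_\theta=\theta^{-1}(\theta^{-2}+w)^{1/2}$.

**Definition 2.1.** For a smooth function $f$ on $[0,T]\times\overline\Omega$, we write $f\in M\mathcal A_\theta$ if
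$$
|\partial_t^j\nabla^kf|\le C_{jk}\,M\,\theta^j\ell_\theta^{-k}\qquad\text{for all }j,k,
$$
with constants $C_{jk}$ independent of $\theta$, $M$ and $T$.

Each constant in our conclusions depends on only finitely many constants in the hypotheses. It depends on $\Omega$ through its diameter, finitely many derivatives of $w$, a lower bound for $w+|\nabla w|$ on $\Omega$, and the constant in (2.2). These quantities are stable under small perturbations of $w$.

The class $\mathcal A_\theta$ increases with $\theta$. It is preserved by products, by composition with smooth functions and by integration in time. The operators $\partial_t$ and $\nabla$ map it into $\theta^2\mathcal A_\theta$. Interpolating between $L^\infty$ and $C^{100k}$ gives, for $\varepsilon\le1$,
$$
f\in\theta^C\mathcal A_\theta,\quad \|f\|_\infty\lesssim\theta^C\varepsilon\quad\Longrightarrow\quad\|f\|_{C^k}\lesssim\theta^{C_k}\varepsilon^{0.99}. \tag{2.3}
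$$

## 3. Nash–Moser iteration scheme

### 3.1. Smoothing operator

**Lemma 3.1.** *For large $\theta$ with $\theta^{2/3}\ge4/T$, there are linear operators $S_\theta$ such that:*

- (i) $S_\theta f\in\|f\|_\infty\mathcal A_\theta$;
- (ii) *if $f\in M\mathcal A_{\theta^{2/3}}$, then $\|f-S_\theta f\|_{C^k}\lesssim M\theta^{-r}$ for all $k$ and $r$.*

The proof is in Appendix A.

### 3.2. The iteration map

A *state* is a smooth triple $U=(X,\varphi,\mu)$ with $X(0)=\mathrm{id}$. The real number $\mu$ is present only in case (P), where it absorbs a compatibility condition. Define $\mathfrak F(U)=(e_1,e_2,e_3)$ by
$$
e_1=X_t-v,\qquad e_2=\varphi_t-\xi\cdot v-H(X,\xi)+P,
$$
$$
e_3=(\varphi-g(X)-cP)|_{t=T}\ \text{ in case (G)},\qquad e_3=(P-w_T(X)-\mu)|_{t=T}\ \text{ in case (P)}.
$$

A state is *$\theta$-regular* if
$$
X,\ \nabla X\in\mathcal A_\theta,\qquad J\gtrsim1,\qquad\varphi\in\theta\mathcal A_\theta,\qquad|\mu|\lesssim1 .
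$$
Unless $H=|\xi|^2/2$, we also require $\nabla\varphi\in\mathcal A_\theta$. For such a state, $\mathfrak F(U)\in\theta^C\mathcal A_\theta$. Moreover, the coefficients
$$
A=\alpha J^\kappa,\qquad B=(\nabla X)^{-1}H_{\xi\xi}(X,\xi)(\nabla X)^{-T}
$$
belong to $\mathcal A_\theta$ and are uniformly positive.

### 3.3. Linearization in Eulerian variations

Write a variation of $U$ as
$$
W=(\delta X,\delta\varphi,\delta\mu),\qquad \delta X=\nabla X\,\zeta,\qquad \delta\varphi=\psi+\zeta\cdot\nabla\varphi. \tag{3.1}
$$
Thus $\psi$ is the variation of $u$ at a fixed Eulerian point. Introduce
$$
\mathcal D\zeta=A^{-1}w^{1-\alpha}\operatorname{div}(w^\alpha\zeta)=J^{-\kappa}(\kappa w\operatorname{div}\zeta+\zeta\cdot\nabla w).
$$
Since $\delta J=\operatorname{div}(J\zeta)$, we have
$$
\delta P=\zeta\cdot\nabla P-\mathcal D\zeta,\qquad \delta\xi=\zeta\cdot\nabla\xi+(\nabla X)^{-T}\nabla\psi,\qquad \delta v=\zeta\cdot\nabla v-\nabla X\,B\nabla\psi .
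$$
Using $\nabla\varphi=(\nabla X)^T\xi$ and $v=-H_\xi$, we obtain
$$
\begin{aligned}
\delta e_1&=\nabla X(\zeta_t+B\nabla\psi)+\zeta\cdot\nabla e_1,\\
\delta e_2&=\psi_t-\mathcal D\zeta+\xi\cdot\nabla X(\zeta_t+B\nabla\psi)+\zeta\cdot\nabla e_2,\\
\delta e_3&=\psi+c\,\mathcal D\zeta+\zeta\cdot\nabla e_3\quad\text{in case (G)},\\
\delta e_3&=-\mathcal D\zeta-\delta\mu+\zeta\cdot\nabla e_3\quad\text{in case (P)}.
\end{aligned}
$$
We therefore consider the system
$$
\zeta_t+B\nabla\psi=f_1,\qquad\psi_t-\mathcal D\zeta=f_2,\qquad\zeta(0)=0, \tag{3.2}
$$
with the terminal condition
$$
\psi+c\,\mathcal D\zeta=-f_3\ \text{ in case (G)},\qquad \mathcal D\zeta+\delta\mu=f_3\ \text{ in case (P)}. \tag{3.3}
$$
If the data are
$$
f_1=-(\nabla X)^{-1}e_1,\qquad f_2=\xi\cdot e_1-e_2,\qquad f_3=e_3, \tag{3.4}
$$
then its solution satisfies
$$
\mathfrak F(U)+D\mathfrak F(U)W=\zeta\cdot\nabla\mathfrak F(U). \tag{3.5}
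$$
The right side is quadratically small.

### 3.4. Approximate solutions

**Lemma 3.2.** *Consider either of the following settings.*

- (a) *Case (G).*
- (b) *Case (P), with $H=|\xi|^2/2$ and $m_T=(\nabla\Phi)_\#m_0$, where $\Phi$ is smooth and uniformly convex, with bounded derivatives of order at least two.*

*For every $N$ and all small $T$, there is a $(4/T)$-regular state with $\|\mathfrak F\|_\infty\lesssim T^N$.*

*Proof.* Put $\tau=t/T$.

(a) The equations are $X_\tau=Tv$ and $\varphi_\tau=T(\xi\cdot v+H-P)$. Expand in powers of $T$, starting from $X=y$ and $\varphi=g+cw$. At each order, the first equation and the initial condition determine the coefficient of $X$ from earlier coefficients. The second equation and the terminal condition then determine that of $\varphi$. All coefficients are smooth on $[0,1]\times\overline\Omega$, so a long enough truncation has the stated properties.

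(b) Put $\hat\varphi=T\varphi$. The equations become
$$
X_\tau=-(\nabla X)^{-T}\nabla\hat\varphi,\qquad \hat\varphi_\tau=-\tfrac12|X_\tau|^2-T^2P .
$$
For $T=0$ they are solved, together with the terminal condition, by
$$
X=y+\tau(\nabla\Phi-y),\qquad \hat\varphi=\tfrac12|y|^2-\Phi-\tfrac\tau2|\nabla\Phi-y|^2,\qquad\mu=0. \tag{3.6}
$$
To expand in powers of $T^2$, we must invert the linearization at (3.6). It is (3.2)–(3.3) on $[0,1]$, with $\mathcal D\zeta$ deleted from the second equation of (3.2).

Hence $\psi=\psi_0(y)+\int_0^\tau f_2$, and $\zeta(1)=F-\bar B\nabla\psi_0$, where $\bar B=\int_0^1B\,d\tau$ and $F$ is smooth and known. The terminal condition reads
$$
\operatorname{div}\big(w^\alpha(F-\bar B\nabla\psi_0)\big)=w^{\alpha-1}A(1)\,(f_3-\delta\mu).
$$
Choose $\delta\mu$ so that the right side has integral zero. By (2.2) and the Lax–Milgram lemma, there is a weak solution $\psi_0$. It is smooth on $\overline\Omega$ by Lemma 4.1 below, applied to a function independent of time. We again truncate the series. ∎

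## 4. Invertibility of the linearization

### 4.1. Energy estimate

Let $U$ be $\theta$-regular. Eliminating $\zeta$ from (3.2) gives
$$
\partial_t\big(w^{\alpha-1}A(\psi_t-f_2)\big)+\operatorname{div}\big(w^\alpha(B\nabla\psi-f_1)\big)=0, \tag{4.1}
$$
with $\psi_t=f_2$ at $t=0$. At $t=T$ we impose (3.3) with $\mathcal D\zeta$ replaced by $\psi_t-f_2$.

Conversely, let $\psi$ be a smooth solution of this problem and set $\zeta=\int_0^t(f_1-B\nabla\psi)$. The quantity $w^{\alpha-1}A(\psi_t-f_2)-\operatorname{div}(w^\alpha\zeta)$ is constant in time and vanishes at $t=0$. Thus (3.2)–(3.3) hold.

The weak formulation is
$$
\iint \Big(w^{\alpha-1}A(\psi_t-f_2)\chi_t+w^\alpha(B\nabla\psi-f_1)\cdot\nabla\chi\Big)=\int_\Omega w^{\alpha-1}Aq\,\chi\,\Big|_{t=T},\qquad\chi\in E. \tag{4.2}
$$
There are three cases.

- In case (G) with $c>0$, we have $q=-(\psi+f_3)/c$, and the resulting form is coercive.
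- In case (G) with $c=0$, we solve for $\psi+f_3$ in the subspace of $E$ with zero trace at $t=T$. The form is coercive there.
- In case (P), we have $q=f_3-\delta\mu$. We choose $\delta\mu$ so that $\int w^{\alpha-1}A(T)q=0$. By (2.2), the form is coercive modulo constants, and we normalize $\psi$ to have weighted mean zero.

Since $T^{-1}\le\theta$, in all three cases the Lax–Milgram lemma gives a solution with
$$
\|\psi\|_E+|\delta\mu|\lesssim\theta^C\|(f_1,f_2,f_3)\|_{C^1}. \tag{4.3}
$$

### 4.2. Regularity up to the corner

Write $y=(\bar y,s)$. Let $Q_r=I_r\times\{|\bar y|<r,\ 0<s<r\}$, where $I_r$ is either $(-r,r)$ or $(0,r)$.

**Lemma 4.1.** *Let $A$, $B$, $f$, $h$ be smooth on $\overline{Q_1}$, with $A$ and the symmetric matrix $B$ uniformly positive. Let $\psi$ have finite energy on $Q_1$, with $s$ in place of $w$, and let it solve*
$$
\partial_t(s^{\alpha-1}A\psi_t)+\operatorname{div}(s^\alpha B\nabla\psi)=s^{\alpha-1}f \tag{4.4}
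$$
*weakly, against test functions that need not vanish at $s=0$. If $I_r=(0,r)$, assume that at $t=0$ either $\psi=h$, or $\psi_t=\beta\psi+h$ with a constant $|\beta|\le1$.*

*Then $\psi\in C^\infty(\overline{Q_{1/2}})$, and for each $k$ there is $k'$ such that*
$$
\|\psi\|_{C^k(Q_{1/2})}\lesssim\|\psi\|_{E(Q_1)}+\|(f,h)\|_{C^{k'}} .
$$
*The constant depends only on $\alpha$, the ellipticity constants, and finitely many derivatives of $A$ and $B$.*

*Proof.* Subtract $h$ or $th$, and then multiply by $e^{-\beta t}$. This reduces us to a homogeneous Dirichlet or Neumann condition, at the cost of adding smooth multiples of $\psi$ and $\psi_t$ to $f$. By classical theory, $\psi$ is smooth for $s>0$, up to $t=0$.

Let $\mathcal K_a$ be the space of functions all of whose $\bar y$-derivatives lie in $L^2(Q_r,s^{a-1})$ for every $r<1$. Say that a function $\phi$ has *level $a$* if the following hold:

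- $\phi$, $\phi_t$ and $\sqrt s\,\nabla\phi$ belong to $\mathcal K_a$;
- $\phi$ weakly solves (4.4), with $a$ in place of $\alpha$ and some $f\in\mathcal K_a$, under the homogeneous boundary condition.

Difference quotients in $\bar y$ show that $\psi$ has level $\alpha$.

*Step 1. If $\phi$ has level $a>0$, then*
$$
\phi_{tt},\quad\sqrt s\,\nabla\phi_t,\quad\nabla\phi,\quad s\nabla^2\phi\ \in\ \mathcal K_a. \tag{4.5}
$$
If $I_r=(0,r)$, reflect $\phi$ across $t=0$, evenly for the Neumann condition and oddly for the Dirichlet condition. The evenly reflected coefficients are Lipschitz in $t$. Difference quotients in $t$ therefore give $\phi_{tt},\sqrt s\,\nabla\phi_t\in L^2(s^{a-1})$, locally.

Put $N=(B\nabla\phi)_n$. The equation now says that $\partial_s(s^aN)=s^{a-1}F$, with $F\in L^2(s^{a-1})$. The weak formulation forces $s^aN$ to vanish at $s=0$. Hence
$$
N(s)=\int_0^1\sigma^{a-1}F(\sigma s)\,d\sigma .
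$$
By Minkowski's inequality, this operator has norm at most $2/a$ on $L^2(s^{a-1})$. Thus $N$ and $s\partial_sN=F-aN$ lie in $L^2(s^{a-1})$. Since tangential derivatives are already controlled and $B^{nn}>0$, so do $\nabla\phi$ and $s\nabla^2\phi$.

Apply the same argument to $\partial_{\bar y}^\nu\phi$, by induction on $|\nu|$. The commutators are smooth combinations of terms already bounded in $L^2(s^{a-1})$. They produce no flux at $s=0$, because the gradients in them belong to $L^2(s^{a-1})$. This proves (4.5).

*Step 2. The function $\psi_k=\partial_s^k\psi$ has level $\alpha+k$.*

Suppose this holds for all $j<k$. By (4.5) for $\psi_{k-1}$, the functions $\psi_k$, $\partial_t\psi_k$ and $\sqrt s\,\nabla\psi_k$ lie in $\mathcal K_{\alpha+k}$.

Divide (4.4) by $s^{\alpha-1}$. Up to smooth multiples of $\psi$, $\psi_t$ and $s\nabla\psi$, it reads
$$
L_\alpha\psi:=A\psi_{tt}+sB^{il}\partial_i\partial_l\psi+\alpha B^{nl}\partial_l\psi=f .
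$$
Apply $\partial_s^k$. When one derivative falls on the factor $s$, we obtain
$$
kB^{il}\partial_i\partial_l\psi_{k-1}=kB^{nl}\partial_l\psi_k+k\sum_{i<n}B^{il}\partial_i\partial_l\psi_{k-1}.
$$
The first term on the right turns $L_\alpha$ into $L_{\alpha+k}$. Every remaining term is of one of three kinds:

- a smooth function;
- a smooth multiple of $\psi_j$, $\partial_t\psi_j$ or $s\nabla\psi_j$, with $j\le k$;
- a smooth multiple of a tangential derivative, possibly of order zero, of one of the quantities (4.5) for some $\psi_j$ with $j<k$.

All of these lie in $\mathcal K_{\alpha+k}$. The boundary condition at $t=0$ is preserved by $\partial_s$. Finally, since $\alpha+k>1$, (2.1) shows that test functions vanishing near $s=0$ are dense in the energy space with exponent $\alpha+k$. So the classical equation in $s>0$ implies the weak one.

*Step 3.* We now have $\partial_s^k\psi,\ \partial_s^k\psi_t\in\mathcal K_{\alpha+k}$ for all $k$. Each use of (2.1) trades one derivative for two powers of $s$. Hence all spatial derivatives of $\psi$ and $\psi_t$ are square integrable without a weight. The equation gives the higher time derivatives, and Sobolev embedding finishes the proof. Each bound used only finitely many derivatives of the coefficients and data. ∎

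## 5. Tame estimate and convergence

**Proposition 5.1.** *Let $U$ be $\theta$-regular, with $\theta$ large, and let $f_1,f_2,f_3\in M\mathcal A_\theta$. Then (3.2)–(3.3) has a smooth solution with*
$$
\zeta,\ \psi\in\theta^CM\mathcal A_\theta,\qquad|\delta\mu|\lesssim\theta^CM .
$$
*Moreover, for a fixed $k_1$,*
$$
\|(\zeta,\psi,\delta\mu)\|_\infty\lesssim\theta^C\|(f_1,f_2,f_3)\|_{C^{k_1}} .
$$

*Proof.* Take $\psi$ from Section 4.1. Cover $[0,T]\times\overline\Omega$ by cells whose time length is comparable to $\theta^{-1}$ and whose spatial size is comparable to $\ell_\theta$. Rescale each cell to unit size. By Definition 2.1, all derivatives of the rescaled $A$ and $B$ are bounded.

On a cell where $w\lesssim\theta^{-2}$, use coordinates with $s=w$. The scaling $(t,y)\mapsto(\theta t,\theta^2y)$ preserves the form of (4.4). For $c>0$, the Robin coefficient becomes $1/(c\theta)\le1$. Thus Lemma 4.1 applies.

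On each remaining cell, $w$ is comparable to its value $w_0\gtrsim\theta^{-2}$ at the center, and $\ell_\theta\approx\sqrt{w_0}/\theta\lesssim w_0$. Divide (4.1) by $\theta^2w^{\alpha-1}$. The rescaled equation is then uniformly elliptic, with coefficients bounded in every $C^k$. The classical interior and boundary estimates apply.

On every cell, the rescaled energy is at most $\theta^CM$ by (4.3). All derivatives of the rescaled source and boundary data are $O(\theta^CM)$, with $C$ independent of the order. Hence every rescaled derivative of $\psi$ is $O(\theta^CM)$, which means that $\psi\in\theta^CM\mathcal A_\theta$. The bound for $\zeta=\int_0^t(f_1-B\nabla\psi)$ follows.

The last assertion holds because the estimate for $\psi$ and $\nabla\psi$ uses only finitely many derivatives of the data. ∎

**Theorem 5.2.** *For each $k$ there is $b=b(n,\kappa,k)$ with the following property. Let $U_0$ be $\theta$-regular, and assume that*
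$$
\|\mathfrak F(U_0)\|_\infty\le\theta^{-b},\qquad\theta\ge\theta_*,
$$
*where $\theta_*$ depends on finitely many of the constants for $U_0$ and the data. Then there is a $C^\infty$ state $U$ with $\mathfrak F(U)=0$ and $\|U-U_0\|_{C^k}\le\theta^{-1}$.*

*Proof.* Put $\theta_j=\theta^{(3/2)^j}$. Suppose that $U_j$ is $\theta_j$-regular and that $\varepsilon_j:=\|\mathfrak F(U_j)\|_\infty\le\theta_j^{-b}$. Solve (3.2)–(3.4) at $U_j$, and define $W_j$ by (3.1). Proposition 5.1 and two applications of (2.3) give
$$
W_j\in\theta_j^C\mathcal A_{\theta_j},\qquad\|(W_j,\zeta)\|_{C^l}+\|\mathfrak F(U_j)\|_{C^l}\lesssim\theta_j^{C_l}\varepsilon_j^{0.98}\quad\text{for all }l. \tag{5.1}
$$

Define $\widetilde W_j$ by applying $S_{\theta_{j+1}}$ to $\delta X$ and $\delta\varphi$, and then subtracting from the first component its value at $t=0$. Set $U_{j+1}=U_j+\widetilde W_j$. Since $\delta X(0)=0$, Lemma 3.1 gives
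$$
\widetilde W_j\in\|W_j\|_\infty\mathcal A_{\theta_{j+1}},\qquad\|\widetilde W_j-W_j\|_{C^l}\lesssim\theta_j^{-r}\quad\text{for all }l,r. \tag{5.2}
$$
By (3.5) and Taylor's formula,
$$
\mathfrak F(U_{j+1})=\zeta\cdot\nabla\mathfrak F(U_j)+D\mathfrak F(U_j)(\widetilde W_j-W_j)+O\big(\theta_j^C\|\widetilde W_j\|_{C^1}^2\big).
$$
Therefore
$$
\varepsilon_{j+1}\le K_r\big(\theta_j^C\varepsilon_j^{1.9}+\theta_j^{-r}\big)\qquad\text{for every }r, \tag{5.3}
$$
with $C$ independent of $r$.

Choose $b\ge3(C+1)$ so large that (5.1) gives $\|W_j\|_\infty\le\theta_{j+1}^{-2k-4}$ when $\theta_*$ is large. By (5.2), the increments and their gradients then belong to $\theta_{j+1}^{-2}\mathcal A_{\theta_{j+1}}$. The constants here come only from Lemma 3.1. Summing, we see that $U_{j+1}$ is $\theta_{j+1}$-regular with constants independent of $j$, and that $\|U_{j+1}-U_0\|_{C^k}\le\theta^{-1}$.

In particular, $K_r$ is independent of $j$. Taking $r=2b$ in (5.3) gives $\varepsilon_{j+1}\le\theta_{j+1}^{-b}$, which closes the induction.

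Finally, write $\varepsilon_j=\theta_j^{-b_j}$. For each fixed $r$, (5.3) gives $b_{j+1}\ge\min(b_j+\frac12,\frac r2)$ for large $j$. Hence $b_j\to\infty$. By (5.1) and (5.2), $\sum_j\widetilde W_j$ converges in every $C^l$, and the limit state solves $\mathfrak F=0$. ∎

## 6. Proof of the main theorem

**Theorem 6.1 (Main theorem).** *Let $n\ge1$ and $\kappa>0$.*

(a) *For every defining function $w$, every $g$ and every $c\ge0$, problem (G) has a regular solution for all sufficiently small $T$.*

(b) *The same holds for problem (P) in the setting of Lemma 3.2(b).*

(c) *Suppose that (G) or (P) has a regular solution for some data and some $T>0$. Fix a ball. There are $k$ and $\delta>0$ such that a regular solution still exists when $w$ and $w_T$ are changed by smooth functions supported in that ball, of $C^k$ norm at most $\delta$. In case (P), the new masses must be equal.*

(d) *Let $H=|\xi|^2/2+\bar w(x)$, where $\bar w$ is a defining function with $\limsup_{|x|\to\infty}\bar w<0$. Fix a ball. There are $k$ and $\delta,\gamma>0$, independent of $T\ge1$, with the following property. Suppose that $w-\bar w$ and $w_T-\bar w$ are supported in that ball and have $C^k$ norm at most $\delta$, and that $m_0$, $m_T$ and $\bar w_+^\alpha$ have equal masses. Then (P) has a regular solution, and*
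$$
\|p(t)-\bar w\|_{C^1}+\operatorname{dist}_{\rm Hausdorff}\big(\partial\Omega_t,\{\bar w=0\}\big)\lesssim e^{-\gamma t}+e^{-\gamma(T-t)} .
$$

### 6.1. Proof of (a), (b) and (c)

*Step 1: the Lagrangian solution.* For (a) and (b), apply Theorem 5.2 with $k=4$ and $\theta=4/T$ to the state of Lemma 3.2, with $N>b$.

For (c), let $\bar u$, $\bar p$ and $\bar X$ be the given solution, its pressure and its flow on $\mathbb R^n$. Restrict $(\bar X,\bar u\circ\bar X,0)$ to the perturbed initial domain. This state is $\theta$-regular for every large $\theta$.

On the unperturbed domain, $\bar p\circ\bar X=w(\det\nabla\bar X)^{-\kappa}$. The perturbed domain lies within distance $O(\delta)$ of it, so the residual is $O(\delta)$. We apply Theorem 5.2 with $k=4$, choosing first $\theta$ large and then $\delta$ small.

*Step 2: return to Eulerian coordinates.* In case (a), put $\bar X=\mathrm{id}$. In case (b), let $\bar X$ be the map in (3.6). In both cases we may assume that $w=-1$ near infinity, and we put
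$$
\bar p=\big(w(\det\nabla\bar X)^{-\kappa}\big)\circ\bar X^{-1}.
$$
In all three cases, $X(t)$ is $C^4$-close to the diffeomorphism $\bar X(t)$, so it is an embedding. The functions $u=\varphi\circ X^{-1}$ and $p=P\circ X^{-1}$ are smooth on the closure of $\Omega_t=X(t,\Omega)$. They solve (1.1) there, with $m=p^\alpha=X_\#m_0$.

In case (P), $\Omega_T$ is the component of $\{w_T+\mu>0\}$ close to $\{w_T>0\}$. The integral of $(w_T+\mu)^\alpha$ over this component is strictly increasing in $\mu$. Equality of the masses forces $\mu=0$.

*Step 3: extension to $\mathbb R^n$.* Apply an extension operator to $X-\bar X$ and $P-\bar p\circ X$. This extends $p$ so that $p-\bar p$ is supported in a fixed compact set and is small in $C^2_x$. Then $p(t)$ is a defining function of a connected domain. That domain equals $\Omega_t$, since $p>0$ in $\Omega_t$ and $p=0$ on $\partial\Omega_t$.

We next choose a terminal value $u_T$ on $\mathbb R^n$.

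- In case (G), put $u_T=g+cp(T)$.
- In case (P) of (c), extend $u(T)$ as a small, compactly supported perturbation of $\bar u(T)$.
- In (b), extend $Tu(T)$ as such a perturbation of $\Phi^*-|x|^2/2$, where $\Phi^*$ is the Legendre transform of $\Phi$.

Solve $-u_t+H(x,\nabla u)=p$ backward from $u_T$ along the characteristics
$$
\dot x=-H_\xi,\qquad\dot\xi=H_x-\nabla p .
$$
The map $x(T)\mapsto x(t)$ is a diffeomorphism of $\mathbb R^n$ in each case:

- in (a), its Jacobian is $I+O(T)$;
- in (b), its Jacobian is $\frac tTI+(1-\frac tT)\nabla^2\Phi^*+o(1)$, uniformly in space;
- in (c), it is a $C^1$-small, compactly supported perturbation of the corresponding map for $\bar u$.

We obtain a smooth $u$ with the bounds in Definition 1.1. The curves $X(\cdot,y)$ are characteristics with the same terminal data, so this $u$ agrees with the previous one on $\Omega_t$. It is therefore a regular solution. ∎

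### 6.2. Proof of (d)

Put $\Theta(t)=e^{-\gamma t}+e^{-\gamma(T-t)}$. Let $\Theta\mathcal A_\theta$ be the class of Definition 2.1 with the factor $\Theta(t)$ inserted. Let $\mathcal Y_\theta$ consist of the functions
$$
f=f_*(y)+f^\flat(t,y),\qquad f_*=f(T/2)\in\mathcal A_\theta,\quad f^\flat\in\Theta\mathcal A_\theta .
$$
We measure their size by $\|f_*\|_\infty+\|f^\flat/\Theta\|_\infty$. The class $\mathcal Y_\theta$ is closed under products and smooth compositions, and $\Theta\mathcal A_\theta$ is an ideal in it. Integration from $t=0$ maps $\Theta\mathcal A_\theta$ into $\mathcal Y_\theta$, uniformly in $T$.

We now use states satisfying
$$
X,\ \nabla X\in\mathcal Y_\theta,\qquad \varphi=-\lambda t+\varphi^\flat,\qquad \varphi^\flat,\ \nabla\varphi^\flat\in\Theta\mathcal A_\theta ,
$$
where $\lambda$ is a bounded real unknown. We also require $\nabla X-I$ to have size at most a small constant $\delta_1$. For these states, $e_1\in\theta^C\Theta\mathcal A_\theta$ and $e_2\in\theta^C\mathcal Y_\theta$. We measure $e_1$ by $\|e_1/\Theta\|_\infty$. The state $(\mathrm{id},0,0)$ has residual $(0,\,w-\bar w,\,w-w_T)$, of size $O(\delta)$.

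*Step 1: the linear estimate.* Let $f_1\in M\Theta\mathcal A_\theta$, $f_2\in M\mathcal Y_\theta$ and $f_3\in M\mathcal A_\theta$. Write $\langle\cdot\rangle$ for the spatial mean with weight $w^{\alpha-1}A_*$. Put $\beta=\langle f_{2*}\rangle$ and $\psi=\beta t+\psi^\flat$. Then
$$
A(\psi_t-f_2)=A\psi^\flat_t-F_*-F^\flat,\qquad F_*=A_*(f_{2*}-\beta),\qquad F^\flat\in M\Theta\mathcal A_\theta .
$$
The term $F_*$ is independent of time, so it contributes only at $t=0$ and $t=T$. Thus (4.2) becomes
$$
\iint \Big(w^{\alpha-1}(A\psi^\flat_t-F^\flat)\chi_t+w^\alpha(B\nabla\psi^\flat-f_1)\cdot\nabla\chi\Big)=\int_\Omega w^{\alpha-1}\big(h_0\chi(0)+h_T\chi(T)\big). \tag{6.1}
$$
Here $|h_0|+|h_T|\lesssim M$, and both functions have zero integral against $w^{\alpha-1}$.

Write $\psi^\flat=a(t)+\psi^\perp$, with $\langle\psi^\perp\rangle=0$, and normalize $a(T/2)=0$. Let $\|\cdot\|$ be the norm of $L^2(\Omega,w^{\alpha-1})$. Testing (6.1) with functions of $t$ alone gives
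$$
|a'|\lesssim M\Theta+\delta_1\|\psi^\perp_t\|. \tag{6.2}
$$
Now test with $\chi=\omega\psi^\perp$, where $\omega=e^{-4\gamma|t-t_0|}$. Since $\langle\chi_t\rangle=0$, the function $a'$ enters only through $(A-A_*)a'$. For small $\gamma$ and $\delta_1$, we may use (2.2) and (6.2) to absorb this term and the terms containing $\omega'$. The trace inequality on a unit time interval handles the right side. We obtain
$$
\int_0^T\omega\big(\|\psi^\perp_t\|^2+\|\sqrt w\,\nabla\psi^\perp\|^2\big)\,dt\lesssim M^2\Big(\int_0^T\omega\Theta^2\,dt+\omega(0)+\omega(T)\Big)\lesssim M^2\Theta(t_0)^2 .
$$
Integrating (6.2) from $T/2$ also gives $|a|\lesssim M\Theta$. Hence the energy norm of $\psi^\flat$ on a unit time interval about $t_0$ is $O(M\Theta(t_0))$.

The cell argument of Proposition 5.1 is local. Its source terms here are $O(\theta^CM\Theta)$, and boundary data occur only where $\Theta\approx1$. It yields
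$$
\psi^\flat\in\theta^CM\Theta\mathcal A_\theta,\qquad \zeta\in\theta^CM\mathcal Y_\theta,\qquad|\beta|+|\delta\mu|\lesssim M,
$$
uniformly in $T$. As before, each bound uses finitely many derivatives of the data.

*Step 2: the iteration.* The correction (3.1) has the same form as the state, with $\delta\lambda=-\beta$. Smooth its time-independent part in space only, and its decaying part by $S_\theta$. Since $S_\theta$ is local on the unit time scale, Lemma 3.1 holds with the weight $\Theta$. So does (2.3), applied on unit intervals.

Every term in the first and second variations of $e_1$ contains a factor $\nabla\varphi$, $\nabla\delta\varphi$ or $\delta X_t$. These terms therefore carry the weight $\Theta$. The other error terms are estimated in the algebra $\mathcal Y_\theta$.

Thus (5.1)–(5.3) hold in the weighted sizes, with constants independent of $T$. The proof of Theorem 5.2 gives a smooth solution whose weighted $C^4$ distance from $(\mathrm{id},0,0)$ is at most $\theta^{-1}$. In particular, the bound by $\delta_1$ persists throughout the iteration. As before, $\mu=0$.

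*Step 3: extension.* Extend $\varphi^\flat\circ X^{-1}$ to a function $u^\flat$ supported in a fixed ball, with space-time derivatives up to order three of size $O(\theta^{-1}\Theta)$. Put $u=-\lambda t+u^\flat$. Then
$$
p=-u_t+H(x,\nabla u)=\bar w+\lambda+O(\theta^{-1}\Theta)\quad\text{in }C^1_x .
$$
So $p(t)$ is a defining function of $\Omega_t$, and $u$ is a regular solution. Conservation of mass at $t=T/2$ gives $|\lambda|\lesssim\Theta(T/2)\le\Theta(t)$. The stated estimate follows. ∎

### 6.3. Identification with the weak solution

Let $L(x,v)=\sup_\xi(-v\cdot\xi-H(x,\xi))$ and $F(m)=m^{1+\kappa}/(1+\kappa)$. The variational solution of (1.1) minimizes
$$
\mathcal J(m,v)=\iint\big(mL(x,v)+F(m)\big)+\int\big(gm+cF(m)\big)\Big|_{t=T}.
$$
The competitors are the narrowly continuous solutions of $m_t+\operatorname{div}(mv)=0$ with $m\ge0$, $m(0)=m_0$ and $\iint m|v|^2<\infty$. In case (P), we drop the last integral and impose $m(T)=m_T$.

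**Proposition 6.2.** *A regular solution gives the unique minimizer $(m,mv)$ of $\mathcal J$. On the support of $m$, the function $u$ equals the value function for the running cost $L+m^\kappa$. The terminal cost is $g+cm(T)^\kappa$ in case (G), and $u(T)$ in case (P).*

*Proof.* A competitor $(m',v')$ has bounded second moments, so we may test its continuity equation with $u$. In case (G) this gives
$$
\begin{aligned}
\mathcal J(m',v')={}&\int u(0)m_0+\iint m'\big(L(x,v')+H(x,\nabla u)+v'\cdot\nabla u\big)\\
&+\iint\big(F(m')-pm'\big)+c\int\big(F(m')-pm'\big)\Big|_{t=T}.
\end{aligned}
$$
In case (P), the last term is replaced by a constant. The first bracket is nonnegative and vanishes exactly when $v'=-H_\xi(x,\nabla u)$. The function $F(m')-pm'$ is minimized over $m'\ge0$ exactly at $m'=p_+^\alpha$. This proves the first assertion.

Along any path $x(t)$, we have $\frac d{dt}u\ge-L-p\ge-L-m^\kappa$. Equality holds along the flow lines in the support. The terminal cost dominates $u(T)$, with equality on $\overline{\Omega_T}$. This proves the second assertion. ∎

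### 6.4. Two examples at long horizons

In this subsection, $H=|\xi|^2/2$.

**Proposition 6.3.** *If $w$ and $w_T$ are concave quadratic polynomials with equal masses, then (P) has a regular solution for every $T>0$. So does (G), for such a $w$ and $g=0$.*

*Proof.* Write $w=h|\det\Lambda_0|^{-\kappa}(1-|\Lambda_0^{-1}(x-b_0)|^2)$. Write $w_T$ in the same way, using $\Lambda_T$ and $b_T$. Equality of the masses gives the same $h$.

Let $d_0$ be the smaller of $|\det\Lambda_0|$ and $|\det\Lambda_T|$ in case (P), and let $d_0=|\det\Lambda_0|$ in case (G). Choose a smooth nonincreasing function $f$, constant near $0$, with $f(d)=2\alpha hd^{-\kappa}$ for $d\ge d_0$. Minimize
$$
\int_0^T\Big(\tfrac12|\Lambda'|^2+f(d)\Big)dt,\qquad d=|\det\Lambda|,\qquad\Lambda(0)=\Lambda_0 .
$$
In case (P), require $\Lambda(T)\in\Lambda_TO(n)$. In case (G), add the terminal cost $cf(d(T))$.

A minimizer exists and solves $\Lambda''=df'(d)\Lambda^{-T}$, where the right side vanishes near singular matrices. The matrix $\Lambda^T\Lambda'$ is symmetric, because its skew part is conserved and vanishes at $T$.

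Suppose that $\Lambda(t_0)e=0$ for some $e\ne0$ and $0<t_0<T$. After time $t_0$, multiply $\Lambda$ on the right by the reflection in $e^\perp$. This gives another minimizer, which must be $C^1$, so $\Lambda'(t_0)e=0$. Since $\Lambda$ is affine near $t_0$, the set where $\Lambda e=0$ is open and closed in $(0,T)$. This contradicts the invertibility of $\Lambda_0$. In case (G), a singular $\Lambda(T)$ would force $\Lambda'(T)=0$, with the same contradiction.

Hence $d>0$, and
$$
(\log d)''=df'(d)|\Lambda^{-1}|^2-|\Lambda'\Lambda^{-1}|^2\le0 .
$$
In case (G) we also have $d'(T)\ge0$. So $d\ge d_0$ in both cases.

Let $b(t)$ be affine with the prescribed endpoints in case (P), and constant in case (G). Put
$$
p=hd^{-\kappa}\big(1-|\Lambda^{-1}(x-b)|^2\big).
$$
The curves $b+\Lambda y$ satisfy $X_{tt}=\nabla p$. Their velocity field is $-\nabla u$ for a quadratic polynomial $u$, since $\Lambda'\Lambda^{-1}$ is symmetric. Adding a suitable function of time to $u$ gives a regular solution. ∎

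**Proposition 6.4.** *Let $n\ge2$, $n\kappa\le2$, $g=0$ and $c=0$. Let $w$ be radial, with $\Omega$ an annulus. Then (G) has no regular solution for large $T$.*

*Proof.* Suppose that a regular solution exists. By Proposition 6.2, its flow on $\overline\Omega$ commutes with $O(n)$. Since the flow is injective, the origin never belongs to $\overline{\Omega_t}$.

We first bound $p$ by a standard computation (compare [7]). With $D_t=\partial_t+v\cdot\nabla$, we have
$$
D_t^2\log m+\Delta p=|\nabla v|^2\ge0\qquad\text{in }\{m>0\}.
$$
This is an elliptic inequality for $\log m$. Also $D_t\log m=0$ at $t=T$, since $v(T)=0$. The strong maximum principle and Hopf's lemma give $p\le\max w$.

An agent can reach the origin in unit time and then remain there at no cost. Hence $u(0,\cdot)\le K$ on $\Omega$, with $K$ independent of $T\ge1$. Integrating (1.2) gives
$$
\iint\Big(\tfrac12m|v|^2+m^{1+\kappa}\Big)=\int u(0)m_0\lesssim1 .
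$$
The bound on the first term implies $\int m(t)|x|^2\lesssim1+t$. Half of the mass therefore lies in a ball of radius $O(\sqrt{1+t})$. By Hölder's inequality,
$$
\int m(t)^{1+\kappa}\gtrsim(1+t)^{-n\kappa/2}.
$$
Since $n\kappa\le2$, the integral of the right side over $[0,T]$ is unbounded as $T\to\infty$. This is a contradiction. ∎

## Appendix A. Smoothing operators

*Proof of Lemma 3.1.* By [6], there is a Schwartz function supported in $[0,\infty)$ whose integral is one and whose higher moments all vanish. Let $\varrho(\tau,z)$ be the product of $n+1$ copies of it. Let $\varrho_\theta$ be a smooth truncation of $\varrho$ to $|(\tau,z)|\le\theta^{1/6}$. The functions $\varrho_\theta$ are bounded in Schwartz space. Their moments differ from those of $\varrho$ by $O(\theta^{-r})$ for every $r$.

Use a partition of unity in space, and in time split $f$ at the scale $\min(T,1)$. Each piece then vanishes near one end of $[0,T]$, and we extend it by zero past that end. In a boundary chart with $y_n=w$, put
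$$
S_\theta f(t,y)=\int f\big(t\pm\tau/\theta,\ y+\ell_\theta(y)z\big)\,\varrho_\theta(\tau,z)\,d\tau\,dz,
$$
with the sign pointing toward that end. In an interior chart, replace $\ell_\theta$ by $\theta^{-1}$. For functions independent of time, omit $\tau$.

Write this as an integral operator acting on $f$ and differentiate its kernel. Since $|\nabla^k\ell_\theta|\lesssim\ell_\theta^{1-k}$, we obtain (i).

For (ii), note that $z_n\ge0$ on the support of $\varrho_\theta$. Hence
$$
\ell_\theta(y)\le\theta^{-1/3}\,\ell_{\theta^{2/3}}\big(y+\ell_\theta(y)z\big).
$$
Each derivative in $(\tau,z)$ of the first factor in the integral therefore gains $\theta^{-1/3}$. Taylor's formula and the moment conditions give $\|f-S_\theta f\|_\infty\lesssim M\theta^{-r}$ for all $r$. Since $f-S_\theta f\in M\mathcal A_\theta$, interpolation gives the same bound in $C^k$. ∎
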